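\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Periodic motions in relativistic central fields]{Periodic motions are exceptional in every relativistic central field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the periodic motions of a special-relativistic particle in a central field never fill an open subset of the phase space. The potential is an arbitrary function of class $C^1$. The same holds inside each energy level, with at most countably many exceptions. For $C^\infty$ potentials the periodic motions form a set of Hausdorff dimension at most three, and so of measure zero.
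\end{abstract}

\maketitle

\section{Introduction}

A bounded motion in a central field typically oscillates between two circles, and it closes up when the angle from pericenter to apocenter is commensurable with $\pi$. Bertrand \cite{Bertrand} discovered that, in Newtonian mechanics, this can happen for all nearly circular motions only under the laws of Kepler and Hooke. There are proofs based on Birkhoff invariants \cite{FejKac}, on Abel's integral equation \cite{GraBerMen} and, for potentials of class $C^2$, on isochronous centers \cite{OrtRoj2019}. For analytic potentials the regions far from circular motions were studied in \cite{BamFusSan}, and an extension to the $p$-Laplacian can be found in \cite{FonSfe}. A single energy level is much more flexible: an infinite-dimensional family of potentials has all non-collision orbits of a given energy closed \cite{AssBar}.

In special relativity the problem was raised in \cite{KumBha}. Ortega and Rojas \cite{OrtRoj2025} proved that there is no analytic attractive potential for which every circular motion has a neighborhood made of periodic motions. Their proof computes period constants at the circular motions. It leaves open whether periodic motions can be abundant somewhere else, or for a potential that is not analytic. In the latter case one may try to adjust the potential near the pericenters and apocenters of a family of eccentric orbits, while keeping it arbitrary in between.

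We will show that this is impossible. For every potential of class $C^1$, attractive or not, the periodic motions form a meagre set, and only countably many energy levels can contain an open set of them. For smooth potentials almost every motion is non-periodic. The method also applies to the Newtonian equation, where it gives a version of Bertrand's theorem around a single non-circular orbit.

The main step is a unique continuation principle. If the apsidal angle is constant near one orbit, then the potential is analytic on the whole annulus swept by that orbit, and the angle remains constant down to a circular motion. To prove it we extend the two turning points to complex values of the squared angular momentum. A convexity argument and the local Hopf lemma of Baouendi and Rothschild \cite{BaoRot} show that the extensions have no jump across the real axis. The final obstruction at the circular motion is the one found in \cite{OrtRoj2025}. We obtain it by a different computation, short enough to be done by hand.

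\section{Statement of the results}

Let $I\subset\,]0,+\infty[$ be an open interval and let $V\in C^1(I)$. We take the mass equal to one and write $\kappa=1/c^2$, where $c$ is the speed of light. The equation of motion is
\begin{equation}\label{motion}
\frac{d}{dt}\left(\frac{\dot\bq}{\sqrt{1-\kappa|\dot\bq|^2}}\right)=-V'(|\bq|)\frac{\bq}{|\bq|},
\end{equation}
and $\kappa=0$ is the Newtonian case. It is equivalent to the Hamiltonian system on $\Omega=\{(\bq,\bp)\in\R^2\times\R^2:|\bq|\in I\}$ with
\[
H(\bq,\bp)=T(|\bp|^2)+V(|\bq|),\qquad T(\mu)=\frac{\mu}{1+\sqrt{1+\kappa\mu}}.
\]
The angular momentum $L=q_1p_2-q_2p_1$ is conserved. Let $\mathcal P\subset\Omega$ be the set of points lying on some periodic solution, and let $\Sigma_h=\{H=h,\ \bp\neq0\}$.

\begin{thm}\label{main}
Assume that $\kappa>0$ and $V\in C^1(I)$.
\begin{enumerate}[(i)]
\item The set $\mathcal P$ is meagre in $\Omega$. In particular its interior is empty.
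\item For all but countably many $h$, the set $\mathcal P\cap\Sigma_h$ has empty interior in $\Sigma_h$.
\item If $V\in C^\infty(I)$, then $\mathcal P$ has Hausdorff dimension at most three. In particular its Lebesgue measure is zero.
\end{enumerate}
\end{thm}

The Bertrand property of \cite{OrtRoj2025} asks that all circular orbits lie in the interior of $\mathcal P$, so Theorem 2.1 of that paper is a special case of (i). The conclusions in (ii) and (iii) are sharp.

\begin{prop}\label{sharp}
Let $\kappa>0$. There is $V\in C^\infty(]0,+\infty[)$ with $V'>0$ such that $\mathcal P\cap\Sigma_h$ has non-empty interior in $\Sigma_h$ for infinitely many $h$, and $\mathcal P$ has Hausdorff dimension three.
\end{prop}

We do not know whether $\mathcal P$ must have measure zero when $V$ has only finitely many derivatives.

Theorem~\ref{main} will follow from a local result on the apsidal angle. We use the variables $s=\log|\bq|$ and $\lambda=L^2$, and we define
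\[
U(s)=V(e^s),\qquad U_\lambda(s)=U(s)+T(\lambda e^{-2s}).
\]

\begin{defi}
A regular torus is a quadruple $(h,\lambda,a,b)$ with $\lambda>0$, $a<b$ and
\[
U_\lambda(a)=U_\lambda(b)=h,\qquad U_\lambda<h\ \text{ on }]a,b[,\qquad U_\lambda'(a)<0<U_\lambda'(b).
\]
\end{defi}

For each sign of $L$, the conditions $H=h$, $L^2=\lambda$, $a\leq s\leq b$ then define an invariant torus. The regular tori close to a given one are parametrized by $(h,\lambda)$ in an open rectangle, which we call a chart. In a chart the turning points $a$ and $b$ are $C^1$ functions of $(h,\lambda)$. The \emph{apsidal angle} $\Theta(h,\lambda)$ is the angle swept by the particle while $s$ goes from $a$ to $b$.

\begin{thm}\label{rigidity}
Let $\kappa\geq0$ and $V\in C^1(I)$, and let $(h_0,\lambda_0,a_0,b_0)$ be a regular torus with apsidal angle $\Theta_0$. Assume one of the following conditions.
\begin{enumerate}[(a)]
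\item There are $\epsilon>0$ and a sequence $h_n\to h_0$, $h_n\neq h_0$, such that $\Theta(h_n,\lambda)=\Theta_0$ for all $n$ and all $\lambda\in\,]\lambda_0-\epsilon,\lambda_0[$.
\item $V\in C^\infty(I)$ and all derivatives of $\Theta$ of positive order vanish at $(h_0,\lambda_0)$.
\end{enumerate}
Then $\kappa=0$. Moreover, on $[e^{a_0},e^{b_0}]$ the potential is $-k/r$ or $kr^2$ with $k>0$, up to an additive constant.
\end{thm}

Theorem~\ref{rigidity} is proved in Sections~\ref{sec:angle} to~\ref{sec:circular}. Theorem~\ref{main} and Proposition~\ref{sharp} are proved in Section~\ref{sec:size}.

\section{The apsidal angle}\label{sec:angle}

On the region $U(s)<h$ we define
\[
F(h,s)=e^{2s}\bigl(2(h-U(s))+\kappa(h-U(s))^2\bigr).
\]
This is the value of $|\bq|^2|\bp|^2$ on $\Sigma_h$, and $F-\lambda$ is the product of $h-U_\lambda$ and a positive $C^1$ function. A direct computation gives
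\begin{equation}\label{g}
F_h=g(F,s),\quad F_{hh}=2\kappa e^{2s},\quad \partial_\lambda U_\lambda(s)=\frac1{g(\lambda,s)},
\end{equation}
where $g(\lambda,s)=2\sqrt{e^{4s}+\kappa\lambda e^{2s}}$. The function $g$ is analytic, does not depend on the potential, and satisfies $g_s>0$.

Let $\theta$ be the polar angle. Along a solution,
\[
\dot s=2T'e^{-2s}\langle\bq,\bp\rangle,\qquad \dot\theta=2T'e^{-2s}L,\qquad \langle\bq,\bp\rangle^2=F(h,s)-\lambda.
\]
On a regular torus the pair $(s,\langle\bq,\bp\rangle)$ moves on a closed $C^1$ curve without equilibria. Hence these solutions are determined by their initial conditions, even though the force is only continuous. We have
\begin{equation}\label{Theta}
\frac{\Theta(h,\lambda)}{\sqrt\lambda}=\int_a^b\frac{ds}{\sqrt{F(h,s)-\lambda}},
\end{equation}
and the solutions on the torus are periodic if and only if $\Theta\in\pi\Q$. Since $\Theta$ need not be differentiable, we also work with
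\[
S(h,\lambda)=\frac43\int_a^b(F(h,s)-\lambda)^{3/2}\,ds.
\]

\begin{lem}\label{smoothness}
Near a regular torus $(h_0,\lambda_0,a_0,b_0)$ the function $\Theta$ is continuous and $S$ is of class $C^2$, with $S_{\lambda\lambda}=\Theta/\sqrt\lambda$ and
\begin{equation}\label{hessian}
S_{h\lambda}=-\int_a^b\frac{F_h\,ds}{\sqrt{F-\lambda}},\qquad
S_{hh}=\int_a^b\Bigl(\frac{F_h^2}{\sqrt{F-\lambda}}+2F_{hh}\sqrt{F-\lambda}\Bigr)ds.
\end{equation}
If $U$ is analytic (or $C^\infty$) near $a_0$ and near $b_0$, then so are $\Theta$ and $S$ near $(h_0,\lambda_0)$.
\end{lem}

\begin{proof}
All these integrals have the form $\int_a^b\phi\,(F-\lambda)^{-1/2}ds$, where $\phi$ is a polynomial in $h$, $\lambda$, $e^{s}$ and $U(s)$. We split them at fixed points $a'>a_0$ and $b'<b_0$ close to the ends. On $[a',b']$ the function $F-\lambda$ is a polynomial in $(h,\lambda)$ bounded away from zero, so this part is always analytic. On $[a,a']$ we write $F-\lambda=(s-a)G$, with $G=\int_0^1F_s(h,a+\tau(s-a))\,d\tau>0$. The substitution $s=a+(a'-a)\eta^2$ turns this part into $2\sqrt{a'-a}\int_0^1\phi\,G^{-1/2}d\eta$. This is continuous, and it is analytic or smooth if $U$ is so near $[a_0,a']$. The other end is treated in the same way.

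Finally, $S$ is the integral of $\frac43(F-\lambda)_+^{3/2}$ over a fixed interval. The first derivatives of this integrand in $(h,\lambda)$ are continuous, and absolutely continuous in each of $h$ and $\lambda$. The formulas for the second derivatives follow from Fubini's theorem and the continuity just proved.
\end{proof}

We will use Abel's inversion formula in the following form.

\begin{lem}\label{abel}
Let $w:\,]-\epsilon,+\infty[\,\to\R$ be non-increasing, right-continuous and zero for large arguments. Let $B(t)=-\int_{]t,+\infty[}(\tau-t)^{-1/2}dw(\tau)$. Then, for $-\epsilon<t<0$,
\[
w(t)=\frac{\sqrt{-t}}{\pi}\int_0^\infty\frac{w(\tau)\,d\tau}{\sqrt\tau\,(\tau-t)}+\frac1\pi\int_t^0\frac{B(y)\,dy}{\sqrt{y-t}}.
\]
\end{lem}

\begin{proof}
By Tonelli's theorem the last term is $-\int_{]t,+\infty[}K\,dw$, where
\[
K(\tau)=\frac1\pi\int_t^{\min(\tau,0)}\frac{dy}{\sqrt{(y-t)(\tau-y)}}.
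\]
This equals $1$ for $\tau\leq0$ and $\frac2\pi\arctan\sqrt{-t/\tau}$ for $\tau>0$. An integration by parts turns the last term into $w(t)+\int_0^\infty K'w\,d\tau$, and the formula follows.
\end{proof}

\section{Analyticity at the turning points}\label{sec:turning}

The map $z=-\zeta^2$ sends the half-disc $\{|\zeta|^2<\rho,\ \Re\zeta>0\}$ onto the disc $|z|<\rho$ slit along $[0,\rho[$. Let $\mathcal A_\rho$ be the space of holomorphic functions on the slit disc that are real on the negative axis and, as functions of $\zeta$, extend continuously to the closed half-disc. It is a real Banach space with the supremum norm. The boundary values of $f\in\mathcal A_\rho$ on the two sides of the slit are conjugate, and for $t>0$ we write $f(t)$ for the upper one. Integration along the segment from $0$ to $z$ is an operator on $\mathcal A_\rho$ of norm at most $\rho$.

We say that a function is \emph{flat on the left} if it is $O(|t|^N)$ as $t\to0^-$ for every $N$. The next lemma is a form of the local Hopf lemma of \cite{BaoRot}. We include a proof for completeness.

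\begin{lem}\label{hopf}
Let $f\in\mathcal A_\rho$ be flat on the left, and assume that $\Re f(t)\geq0$ for small $t>0$. Then $\Re f(t)=0$ for small $t>0$.
\end{lem}

\begin{proof}
Let $\varphi(\eta)=\Re f(\eta^2)$, which is non-negative on some interval $[-\delta,\delta]$. In the variable $\zeta$, the difference between $\Re f$ and the Poisson integral of $\varphi$ over this interval is harmonic and vanishes on the imaginary axis near $0$. By reflection, its restriction to the real axis is an odd analytic function. We divide by $\zeta>0$ and put $y=\zeta^2$. This gives an asymptotic expansion
\[
\int_{-\delta}^{\delta}\frac{\varphi(\eta)\,d\eta}{\eta^2+y}\sim\sum_{j\geq0}\beta_jy^j\quad\text{as }y\to0^+,\qquad |\beta_j|\leq C^{j+1}.
\]
By monotone convergence, $\int\varphi\,\eta^{-2}d\eta=\beta_0$. We subtract this identity, divide by $-y$ and repeat, obtaining $\int\varphi\,\eta^{-2j-2}d\eta=(-1)^j\beta_j\leq C^{j+1}$ for all $j$. Hence $\varphi(\eta)=0$ when $|\eta|\leq\delta$ and $\eta^2<1/C$.
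\end{proof}

Let us fix a regular torus $(h_0,\lambda_0,a_0,b_0)$. We freeze the energy at $h_0$ and write $t=\lambda-\lambda_0$, since time plays no further role. As functions of $t$, we set
\[
x=(a,b),\qquad B_0=S_{\lambda\lambda},\qquad B_1=-S_{h\lambda},\qquad B_2=S_{hh}.
\]

\begin{prop}\label{key}
Assume that there are real analytic functions $\hat B_0,\hat B_1,\hat B_2$, defined near $t=0$, such that each $B_k-\hat B_k$ is flat on the left. Then, for some $\delta>0$, the restrictions of $U$ to $[a_0,a_0+\delta[$ and to $]b_0-\delta,b_0]$ extend analytically across $a_0$ and $b_0$. If $B_k=\hat B_k$ for small $t<0$ and $k=0,1,2$, then $U$ itself is analytic near $a_0$ and $b_0$.
\end{prop}

\begin{proof}
\emph{Step 1. Three moments.} Fix a small $\epsilon>0$. For $t>-\epsilon$ let $D_t$ be the set of $s\in[a(-\epsilon),b(-\epsilon)]$ with $F(h_0,s)>\lambda_0+t$, and define
\[
w_0(t)=\int_{D_t}ds,\quad w_1(t)=\int_{D_t}F_h\,ds,\quad w_2(t)=\int_{D_t}\bigl(F_h^2+F_{hh}(F-\lambda_0-t)\bigr)ds.
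\]
These functions satisfy the hypotheses of Lemma~\ref{abel}. By \eqref{Theta} and \eqref{hessian}, the function $B$ associated with $w_k$ is $B_k$.

For $t$ near $0$ we have $D_t=\,]a(t),b(t)[$. Thus $w_k$ is of class $C^1$ there and, by \eqref{g},
\[
w_k'=g(\lambda_0+t,b)^k\,b'-g(\lambda_0+t,a)^k\,a'-\delta_{k2}\,\kappa(e^{2b}-e^{2a}),
\]
where $\delta_{k2}$ is the Kronecker symbol. With suitable constants $C_k$ we put
\[
\Phi_k(t,a,b)=C_k+\int_a^bg(\lambda_0+t,s)^kds,\qquad \Psi_k=-\partial_t\Phi_k-\delta_{k2}\,\kappa(e^{2b}-e^{2a}).
\]
These functions of three variables are analytic near $(0,x_0)$, where $x_0=(a_0,b_0)$, and
\begin{equation}\label{volterra}
w_k(t)=\Phi_k(t,x(t))+\int_0^t\Psi_k(\tau,x(\tau))\,d\tau.
\end{equation}

Let $\alpha=g(\lambda_0,a_0)$ and $\beta=g(\lambda_0,b_0)$, so that $\alpha<\beta$. The map $\Phi=(\Phi_0,\Phi_1)$ satisfies $\det D_x\Phi(0,x_0)=\alpha-\beta\neq0$. We use a star for the combination $\Phi_*=\Phi_2-(\alpha+\beta)\Phi_1+\alpha\beta\,\Phi_0$, and likewise for any other triple. Up to a constant, $\Phi_*=\int_a^b(g-\alpha)(g-\beta)\,ds$. Hence, at $(0,x_0)$,
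\begin{equation}\label{convex}
D_x\Phi_*=0,\qquad D_x^2\Phi_*=(\beta-\alpha)\begin{pmatrix}g_s(\lambda_0,a_0)&0\\0&g_s(\lambda_0,b_0)\end{pmatrix}>0.
\end{equation}

\emph{Step 2. Complex turning points.} For $z=-\zeta^2$ with $\Re\zeta>0$ we define
\[
W_k(z)=\frac1\pi\int_\R\frac{w_k(\eta^2)}{\zeta-i\eta}\,d\eta+\frac\zeta\pi\int_0^1\frac{\hat B_k((1-\tau)z)}{\sqrt\tau}\,d\tau.
\]
The first term is a Cauchy integral whose density is bounded, compactly supported and of class $C^1$ near $0$. It is therefore continuous up to the imaginary axis near $\zeta=0$. Its real part is the Poisson integral of $w_k(\eta^2)$. The second term is holomorphic near $\zeta=0$ and purely imaginary on the imaginary axis. Both terms are real for $\zeta>0$. Consequently $W_k\in\mathcal A_\rho$ for small $\rho$, and
\begin{equation}\label{realpart}
\Re W_k(t)=w_k(t)\quad\text{for }0\leq t\leq\rho.
\end{equation}
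For $t<0$, Lemma~\ref{abel} gives
\begin{equation}\label{left}
W_k(t)-w_k(t)=\frac1\pi\int_t^0\frac{\hat B_k(y)-B_k(y)}{\sqrt{y-t}}\,dy,
\end{equation}
so $W_k-w_k$ is flat on the left.

Write $w$, $W$ and $\Psi$ for the pairs with indices $0$ and $1$. We look for $X\in\mathcal A_\rho^2$ with $X(0)=x_0$ and
\begin{equation}\label{complex}
W(z)=\Phi(z,X(z))+\int_0^z\Psi(z',X(z'))\,dz'.
\end{equation}
If $\Gamma(z,\cdot)$ is the local analytic inverse of $\Phi(z,\cdot)$, this equation reads $X=\Gamma\bigl(z,W-\int_0^z\Psi(\cdot,X)\bigr)$. Since $W(0)=\Phi(0,x_0)$, for small $\rho$ the right hand side is a contraction of a small closed ball of $\mathcal A_\rho^2$ centered at the constant $x_0$. This provides $X$.

By \eqref{volterra}, on the negative axis $x$ solves the same equation with $w$ in place of $W$. The contraction estimate gives
\begin{equation}\label{stability}
\sup_{[t,0]}|X-x|\leq C\sup_{[t,0]}|W-w|\quad\text{for small }t<0.
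\end{equation}
Hence $X-x$ is flat on the left. By \eqref{volterra}, so is the function $E\in\mathcal A_\rho$ defined by
\[
E(z)=W_*(z)-\Phi_*(z,X(z))-\int_0^z\Psi_*(z',X(z'))\,dz'.
\]

\emph{Step 3. A sign on the slit.} For small $t\geq0$ we write $X=x+u+iv$, where $u$ and $v$ are continuous, take values in $\R^2$ and vanish at $0$. Let $M(t)=\int_0^t|v|^2d\tau$. For a real analytic function $f$ and a real point $y$,
\begin{equation}\label{taylor}
\Re f(t,y+iv)=f(t,y)-\tfrac12D_x^2f(t,y)[v,v]+O(|v|^4).
\end{equation}
We take real parts in \eqref{complex}, use \eqref{realpart} and subtract \eqref{volterra}. Since $D_x\Phi$ is invertible, we obtain $|u|\leq C|v|^2+C\int_0^t(|u|+|v|^2)\,d\tau$. By Gronwall's lemma,
\begin{equation}\label{u}
|u(t)|\leq C\bigl(|v(t)|^2+M(t)\bigr).
\end{equation}
The same operations applied to $E$ give
\[
\Re E(t)=\Phi_*(t,x)-\Phi_*(t,x+u)+\tfrac12D_x^2\Phi_*(t,x+u)[v,v]+O\bigl(|v|^4+M(t)\bigr).
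\]
By \eqref{convex}, the difference of the first two terms is $o(1)|u|$ as $t\to0^+$, and the quadratic form is positive definite. Together with \eqref{u}, this yields $\Re E\geq c_0|v|^2-CM$ for some $c_0>0$ and all small $t>0$. As $M$ is non-decreasing,
\[
\Re\int_0^tE\,d\tau\geq(c_0-Ct)M(t)\geq\frac{c_0}2M(t)\geq0.
\]
We apply Lemma~\ref{hopf} to the function $\int_0^zE$. It follows that $M=0$, and so $v=u=0$, for small $t>0$.

\emph{Step 4. Conclusion.} The two boundary values of $X$ on the slit are now both equal to $x$. By Morera's theorem $X$ is holomorphic in a full neighborhood of $0$, and $X=x$ for small $t\geq0$. If $B_k=\hat B_k$ on the left, then $X=x$ also for small $t<0$, by \eqref{left} and \eqref{stability}. Both statements follow from the identity
\[
U(a(t))=h_0-T\bigl((\lambda_0+t)e^{-2a(t)}\bigr)
\]
and its analogue for $b$, because $a'(0)>0>b'(0)$.
\end{proof}

We say that a regular torus is \emph{isochronous} if $\Theta$ is constant in a neighborhood of it. An isochronous torus clearly satisfies condition (a) of Theorem~\ref{rigidity}.

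\begin{cor}\label{ends}
If condition (a) holds, then $U$ is analytic near $a_0$ and $b_0$, and the torus is isochronous.
\end{cor}

\begin{proof}
The function $S(h_n,\lambda)-\frac43\Theta_0\lambda^{3/2}$ is affine in $\lambda$ on $J=\,]\lambda_0-\epsilon,\lambda_0[$. Hence the second divided difference of $S-\frac43\Theta_0\lambda^{3/2}$ at any three points of $J$ is a $C^2$ function of $h$ that vanishes at every $h_n$. It must vanish at $h_0$ together with its first two derivatives. It follows that, on $J$, $B_0=\Theta_0/\sqrt\lambda$, $B_1$ is constant and $B_2$ is affine. By Proposition~\ref{key}, $U$ is analytic near $a_0$ and $b_0$. Then $\Theta$ is analytic near $(h_0,\lambda_0)$ by Lemma~\ref{smoothness}, and (a) forces it to be constant.
\end{proof}

\section{Continuation down to a circular motion}\label{sec:continuation}

Two elementary facts will be used repeatedly. The first follows from Lemma~\ref{smoothness}. The second follows from \eqref{g} and the formula $U_\lambda'(s)=U'(s)-\mu/\sqrt{1+\kappa\mu}$, where $\mu=\lambda e^{-2s}$.
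\begin{itemize}
\item[(C)] Consider a continuous path of regular tori such that $U$ is analytic near all their turning points. If one of them is isochronous, then all are, with the same angle.
\item[(M)] For $s_1<s_2$, the difference $U_\lambda(s_2)-U_\lambda(s_1)$ is strictly decreasing in $\lambda$. Also, $U_\lambda'(s)$ decreases strictly to $-\infty$ as $\lambda\to+\infty$.
\end{itemize}

The next lemma says that isochronous tori cannot approach a separatrix. For analytic Newtonian potentials, a related use of the divergence at separatrices is made in \cite{BamFusSan}.

\begin{lem}\label{barrier}
Let $(h_n,\lambda_n,a_n,b_n)$ be isochronous tori with the same angle $\Theta_0$. Assume that they converge to $(h,\lambda,a,b)$, where $\lambda>0$ and $a<b$ lie in the domain of $U$. If $U$ is analytic near $b$, then $U_\lambda'(b)>0$. If $U$ is analytic near $a$ and $b$, then the limit is a regular torus.
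\end{lem}

\begin{proof}
We have $F(h,\cdot)\geq\lambda$ on $[a,b]$, with equality at the ends. By \eqref{Theta} and Fatou's lemma, $(F(h,\cdot)-\lambda)^{-1/2}$ is integrable on $[a,b]$. So an end near which $U$ is analytic must be a simple zero of $F(h,\cdot)-\lambda$.

Assume that this is the case at both ends, and split \eqref{Theta} as in the proof of Lemma~\ref{smoothness}. The two outer parts are analytic near $(h,\lambda)$. The sum of the three parts equals $\Theta_0/\sqrt\lambda$ near each $(h_n,\lambda_n)$. Differentiating in $\lambda$, we see that $\int_{a'}^{b'}(F(h_n,s)-\lambda_n)^{-3/2}ds$ is bounded. By Fatou's lemma $(F(h,\cdot)-\lambda)^{-3/2}$ is integrable on $[a',b']$. Since $F$ is of class $C^1$, there are no zeros of $F(h,\cdot)-\lambda$ in $]a,b[$.
\end{proof}

\begin{prop}\label{analytic}
If $(h_0,\lambda_0,a_0,b_0)$ is an isochronous torus, then $U$ is analytic near every point of $[a_0,b_0]$.
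\end{prop}

\begin{proof}
By Corollary~\ref{ends}, $U$ is analytic near $a_0$ and $b_0$. Assume by contradiction that there is a first point $\bar a\in\,]a_0,b_0[$ near which $U$ is not analytic.

Fix $b$ close to $b_0$. The nearby torus with $\lambda=\lambda_0$ and $h=U_{\lambda_0}(b)$ is isochronous and has outer turning point $b$. We increase $\lambda$, keeping $h=U_\lambda(b)$, as long as the torus remains regular and its inner turning point $a$ stays below $\bar a$. By (C) all these tori are isochronous. By (M), $a$ increases and the process stops at a finite value $\lambda^*(b)$. If the limit of $a$ were smaller than $\bar a$, Lemma~\ref{barrier} would allow us to continue. Therefore $a\to\bar a$ and, for $\lambda=\lambda^*(b)$,
\begin{equation}\label{limit}
U_\lambda(\bar a)=U_\lambda(b),\qquad U_\lambda\leq U_\lambda(\bar a)\ \text{ on }[\bar a,b],\qquad U_\lambda'(b)>0.
\end{equation}
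The last inequality comes from Lemma~\ref{barrier}. By (M), the first equality determines $\lambda^*(b)$.

We claim that the limit is a regular torus for a suitable $b$. Take $\lambda_1$ slightly larger than $\lambda^*(b_0)$ and put $h_1=U_{\lambda_1}(\bar a)$. By \eqref{limit} and (M), we have $U_{\lambda_1}<h_1$ on $]\bar a,b_0]$ and $U_{\lambda_1}'(\bar a)<0$. The last inequality in \eqref{limit} shows that $U_{\lambda_1}$ first returns to the value $h_1$ at a point $b_1>b_0$ close to $b_0$, with positive derivative. Thus $(h_1,\lambda_1,\bar a,b_1)$ is a regular torus and $\lambda_1=\lambda^*(b_1)$. This proves the claim.

Near this torus we can use $(h,a)$ as coordinates. The half-neighborhood $\{a<\bar a\}$ is connected and contains tori of the path associated with $b_1$. By (C), $\Theta$ is constant on it. As $a_h<0<a_\lambda$, it contains all nearby tori with $h>h_1$ and $\lambda<\lambda_1$. So condition (a) holds at $(h_1,\lambda_1,\bar a,b_1)$. By Corollary~\ref{ends}, $U$ is analytic near $\bar a$, a contradiction.
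\end{proof}

\begin{lem}\label{normal}
Let $(h_0,\lambda_0,a_0,b_0)$ be an isochronous torus with angle $\Theta_0=\pi\nu$. There are analytic functions $\lambda_c(h)>0$ and $s(h,\psi)\in\,]a_0,b_0[$, defined for $(h,\psi)$ near $(h_0,0)$, such that
\begin{equation}\label{form}
F(h,s(h,\psi))=\frac{\lambda_c(h)}{\cosh^2\psi},\qquad s(h,\psi)=s_0(h)+\nu\psi+\sigma(h)\psi^2+O(\psi^4).
\end{equation}
\end{lem}

\begin{proof}
We increase $\lambda$, keeping $h=h_0$, as long as the torus remains regular. The intervals $[a,b]$ are nested, so Proposition~\ref{analytic} and (C) show that all these tori are isochronous. By Lemma~\ref{barrier} the intervals shrink to a point $s_*$. At this point $F(h_0,\cdot)$ attains its maximum $\lambda_*$ on $[a_0,b_0]$. From \eqref{Theta} we get $\lambda(b-a)^2\leq\Theta_0^2(\lambda_*-\lambda)$, and so $F_{ss}(h_0,s_*)<0$.

For $h$ near $h_0$ this maximum persists, at a point $s_0(h)$ and with value $\lambda_c(h)$. The analytic Morse lemma with parameters gives a function $s(h,\psi)$, with $s_\psi>0$, that satisfies the first identity in \eqref{form}. By (C), all the small tori around these maxima have angle $\pi\nu$. We apply Lemma~\ref{abel} with $t=\lambda-\lambda_c(h)$, taking $w=b-a$ for $t<0$ and $w=0$ for $t\geq0$. It gives
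\[
b-a=\nu\int_\lambda^{\lambda_c}\frac{dy}{\sqrt{y(y-\lambda)}}=2\nu\operatorname{arccosh}\sqrt{\lambda_c/\lambda}.
\]
That is, $s(h,\psi)-s(h,-\psi)=2\nu\psi$, which proves the second identity.
\end{proof}

\section{Bertrand's problem near a circular motion}\label{sec:circular}

\begin{proof}[Proof of Theorem~\ref{rigidity} under condition (a)]
By Corollary~\ref{ends} the torus is isochronous, so Proposition~\ref{analytic} and Lemma~\ref{normal} apply. Put $\lambda=\lambda_c/\cosh^2\psi$ and $y=\frac12\log\lambda-s$. Then
\[
y=y_0(h)-\nu\psi-\bigl(\sigma+\tfrac12\bigr)\psi^2+O(\psi^4),\qquad y_0=\tfrac12\log\lambda_c-s_0.
\]
By \eqref{g}, $F_h/(2\lambda)=f(y)$, where $f(y)=e^{-2y}\sqrt{1+\kappa e^{2y}}$. We differentiate the first identity in \eqref{form} with respect to $h$ and to $\psi$, and eliminate $F_s$. The result is
\[
s_h\tanh\psi+\Bigl(\frac1{2\lambda_c}\frac{d\lambda_c}{dh}-f(y)\Bigr)s_\psi=0.
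\]
Let $\omega=\nu^2$ and $f_j=f^{(j)}(y_0)$. The coefficients of $1,\psi,\psi^2,\psi^3$ give, successively,
\begin{gather*}
\frac1{2\lambda_c}\frac{d\lambda_c}{dh}=f_0,\qquad \frac{ds_0}{dh}=-\omega f_1,\qquad (6\sigma+1)f_1=\omega f_2,\\
\frac{d\sigma}{dh}+\frac{\omega f_1}3-4\sigma^2f_1-\omega\bigl(\sigma+\tfrac12\bigr)f_2+\frac{\omega^2f_3}6=0.
\end{gather*}
In particular,
\begin{equation}\label{y0}
\frac{dy_0}{dh}=f_0+\omega f_1.
\end{equation}

Let $R=f''/f'$. In terms of $\xi=1+\kappa e^{2y}$, the square of the Lorentz factor, we have $d\xi/dy=2(\xi-1)$ and
\begin{equation}\label{R}
\frac f{f'}=-\frac\xi{\xi+1},\qquad R=-1+\frac1\xi-\frac4{\xi+1},\qquad R'=\frac{2(\xi-1)^2(3\xi+1)}{\xi^2(\xi+1)^2}.
\end{equation}
The coefficient of $\psi^2$ says that $\sigma=(\omega R(y_0)-1)/6$. We substitute this, together with \eqref{y0} and $f'''/f'=R'+R^2$, in the equation for $d\sigma/dh$. After multiplying by $18/f_1$ we find that
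\begin{equation}\label{obstruction}
3\omega R'\Bigl(2\omega-\frac\xi{\xi+1}\Bigr)=2\bigl(\omega^2R^2+\omega R+1-3\omega\bigr)\quad\text{at }y=y_0(h).
\end{equation}

Assume that $\kappa>0$. Both sides of \eqref{obstruction} are rational functions of $\xi$. At $\xi=-1$ the left side has a pole of order three and the right side a pole of order two. So \eqref{obstruction} has finitely many solutions, and $y_0$ must be constant. Then \eqref{y0} gives $\omega=\xi/(\xi+1)\in\,]0,1[$, and \eqref{R} becomes
\[
\omega R=1-6\omega+4\omega^2,\qquad \omega^2R'=2(1-\omega)(2\omega-1)^2(2\omega+1).
\]
With these values, the left side of \eqref{obstruction} minus the right side equals
\begin{equation}\label{cubic}
4\omega\,(6-27\omega+42\omega^2-20\omega^3)=4\omega\,\bigl(\omega^3+3(1-\omega)(7\omega^2-7\omega+2)\bigr).
\end{equation}
This is positive, a contradiction.

Hence $\kappa=0$. Now $R=-2$ and \eqref{obstruction} reads $4\omega^2-5\omega+1=0$, so $\omega=1$ or $\omega=\frac14$. Moreover $ds_0/dh=2\omega f_0>0$ and $dy_0/dh=(1-2\omega)f_0$. The condition $F_s(h,s_0)=0$ means that $U'(s_0)=e^{2y_0}$. Therefore $U'(s)=Ce^{(1/\omega-2)s}$ on an open interval, with $C>0$. By analyticity this holds on all of $[a_0,b_0]$. The two values of $\omega$ give the two potentials in the statement.
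\end{proof}

\begin{rem}
Up to a positive factor, the substitution $\omega=1/(1+A)$ turns \eqref{cubic} into $1+6A-9A^2+6A^3$. This is the cubic obtained in \cite{OrtRoj2025} from the period constants.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{rigidity} under condition (b)]
The function $S$ is smooth, and
\[
B_0=\Theta/\sqrt\lambda,\qquad B_1'=-\Theta_h/\sqrt\lambda,\qquad B_2''=\Theta_{hh}/\sqrt\lambda.
\]
Hence, up to flat functions, $B_0=\Theta_0/\sqrt\lambda$, $B_1$ is constant and $B_2$ is affine. By Proposition~\ref{key} there is a smooth potential $\tilde U$ on a neighborhood of $[a_0,b_0]$ that agrees with $U$ on $[a_0,b_0]$ and is analytic near $a_0$ and $b_0$. Its apsidal angle $\tilde\Theta$ is analytic near $(h_0,\lambda_0)$.

For $h\leq h_0$ and $\lambda\geq\lambda_0$ we have $[a,b]\subset[a_0,b_0]$, so $\tilde\Theta=\Theta$ on this quadrant. The two functions therefore have the same Taylor series at $(h_0,\lambda_0)$, and $\tilde\Theta$ is constant. Thus $\tilde U$ satisfies (a), and the previous case applies.
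\end{proof}

\section{The size of the set of periodic motions}\label{sec:size}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Omega^*$ be the complement in $\Omega$ of the two smooth hypersurfaces $L=0$ and $\langle\bq,\bp\rangle=0$. On $\Omega^*$ the functions $(s,\theta,h,\lambda)$ are local coordinates, with the same regularity as $V$.

Let $Z$ be the set of pairs $(h,\lambda)$, $\lambda>0$, such that $h$ is a critical value of $U_\lambda$. The equation $U_\lambda'(s)=0$ has exactly one solution $\lambda(s)>0$ if $U'(s)>0$, and none otherwise. So $Z$ is the image of the map $s\mapsto(U_{\lambda(s)}(s),\lambda(s))$, defined on the open set $\{U'>0\}$. This map is continuous, and it is smooth if $V$ is. For each $h$, the section $Z_h$ consists of critical values of $F(h,\cdot)$, a $C^1$ function of one variable. By Sard's lemma $Z_h$ has measure zero. Hence $Z$ is a countable union of compact sets with empty interior.

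Take a point of $\mathcal P\cap\Omega^*$ with $(h,\lambda)\notin Z$, and let $[a,b]$ be the range of $s$ along a periodic solution through it. Then $a<b$ and $F\geq\lambda$ on $[a,b]$, with equality at the ends. Since all zeros of $F-\lambda$ are simple, $(h,\lambda,a,b)$ is a regular torus. Its angle lies in $\pi\Q$. The regular tori can be covered by countably many charts. Thus, at every point of $\mathcal P\cap\Omega^*$, the pair $(h,\lambda)$ belongs to $Z$ or to one of the countably many level sets
\begin{equation}\label{levels}
\{\Theta=\Theta_0\},\qquad\Theta_0\in\pi\Q,
\end{equation}
in these charts.

(i) Each set \eqref{levels} is closed in its chart, and it has empty interior by Theorem~\ref{rigidity}. The union of $Z$ and these sets is therefore meagre in the plane, and $\mathcal P$ is meagre in $\Omega$.

(ii) Assume that $\mathcal P\cap\Sigma_h$ has non-empty interior in $\Sigma_h$. Since $\Omega^*\cap\Sigma_h$ is dense in $\Sigma_h$, the set $\mathcal P\cap\Omega^*$ contains an open arc on which $s,\theta,h$ are fixed and $\lambda$ varies. We choose a point of this arc with $\lambda\notin Z_h$. It lies on a regular torus, and the nearby points of the arc lie on the nearby tori. On them $\Theta(h,\cdot)$ is continuous with values in $\pi\Q$, hence constant.

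In this way we attach to $h$ a chart, an interval $J$ with rational ends and a number $\Theta_0\in\pi\Q$ such that $\Theta=\Theta_0$ on $\{h\}\times J$. If there were uncountably many such energies, uncountably many would share the same data. One of them, say $h_0$, would be a limit of others. Then condition (a) would hold at $(h_0,\lambda_0)$ for any $\lambda_0\in J$, contradicting Theorem~\ref{rigidity}.

(iii) By Theorem~\ref{rigidity}, the function $\Theta-\Theta_0$ vanishes to finite order at each point of \eqref{levels}. Such a point is therefore a zero with non-zero gradient of one of the functions $\partial_h^i\partial_\lambda^j(\Theta-\Theta_0)$, $i,j\geq0$. So each set \eqref{levels} is covered by countably many smooth curves. The set $Z$ is also covered by countably many smooth images of intervals. It follows that $\mathcal P$ is covered by countably many smooth images of three-dimensional manifolds, and its Hausdorff dimension is at most three.
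\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
We glue together pieces of Maxwell's fish-eye. For $n\in\mathbb Z$ let $\mu_n(s)=4(1+e^{2(s-n)})^{-2}$, a function with negative derivative. Choose $U\in C^\infty(\R)$ with $U'>0$ everywhere and $U'=-(T\circ\mu_n)'$ on $|s-n|\leq\frac13$ for each $n$. The energies $h_n=U(n)+T(1)$ are distinct. On $|s-n|\leq\frac13$ we have $h_n-U=T\circ\mu_n$, and so
\[
F(h_n,s)=e^{2s}\mu_n(s)=\frac{e^{2n}}{\cosh^2(s-n)}.
\]
For $\lambda$ slightly below $e^{2n}$ we obtain regular tori, and the substitution $\eta=\sinh(s-n)$ in \eqref{Theta} gives $\Theta(h_n,\lambda)=\pi$. These tori consist of periodic motions and fill an open subset of the three-dimensional manifold $\Sigma_{h_n}$. Together with Theorem~\ref{main}(iii), this proves both assertions.
\end{proof}

\end{document}
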